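\documentclass[11pt,reqno]{article}
\usepackage{amsmath, amssymb, amsthm, a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\GG}{\Gamma}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\numberwithin{equation}{section}

\begin{document}

\title{A classification of hypersurfaces with a Schwarz reflection law in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all real analytic hypersurfaces in even dimensions across which harmonic functions obey a point to point reflection law at pairs of points arbitrarily close to a given point. In dimensions six and higher, only spheres and hyperplanes do so. In four dimensions the answer is an explicit class of envelopes of spheres. It depends on four functions of one variable, and contains hypersurfaces which are not M\"obius images of hypersurfaces of revolution.
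\end{abstract}

\noindent{\footnotesize {\bf AMS subject classifications}. 31B05 (primary), 35B60, 32A27 (secondary)}

\noindent{\footnotesize {\bf Key words}. Schwarz reflection principle, harmonic function, inversion, Kelvin transform, envelope of spheres.}

\section{Introduction}

The Schwarz reflection principle attaches to each point $x$ near an analytic plane curve a point $y$ on the other side, in such a way that $u(x)+u(y)=0$ for all harmonic functions $u$ vanishing on the curve. For a sphere in $\Rbb^n$, the Kelvin transform gives a similar law,
\beq\label{law}
u(x)+Ku(y)=0,
\eeq
where $y$ is the inversion of $x$ and the constant $K$ does not depend on $u$. Which other hypersurfaces admit such a law is a classical question. It was studied through the Cauchy problem in the complex domain by Garabedian \cite{Gara} and by Khavinson and Shapiro \cite{KS}. Ebenfelt and Khavinson \cite{EK} answered it in odd dimensions, where only spheres and hyperplanes occur.

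Even dimensions behave differently. Khavinson \cite{Khav} found that \eqref{law} holds for a hypersurface of revolution in $\Rbb^4$ at pairs of points on the axis. In \cite{EK} the validity of \eqref{law} at one given pair is shown to be equivalent to a condition on the complexified hypersurface, called the strong Study reflection condition. This leaves the problem of finding the hypersurfaces on which the condition is met. As far as we know, it has not been decided whether hypersurfaces of revolution and their M\"obius images are the only examples of their kind in $\Rbb^4$, or whether there are similar examples in $\Rbb^6, \Rbb^8, \ldots$.

In this paper we solve the local classification problem in all even dimensions. We ask that \eqref{law} hold for some pairs arbitrarily close to one point $p$ of the hypersurface. No continuous family of pairs is assumed. For $n\ge 6$ this already forces the hypersurface to lie in a sphere or a hyperplane (Theorem \ref{thm1}). For $n=4$ it happens exactly when the hypersurface is an envelope of spheres which closes up at $p$ in the manner of \eqref{normal} below. Unless the envelope is itself spherical, the pairs then fill one analytic curve through $p$ (Theorem \ref{thm2}). This curve need not be a circle or a line, so rotational symmetry is not needed for reflection. Finitely many pairs do not give rigidity in any even dimension.

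Section \ref{sec:main} contains the definitions and the theorems. In section \ref{sec:contact} we show that every local reflection law is the Kelvin law of a sphere having high contact with the complexified hypersurface. In section \ref{sec:env} we determine when infinitely many such spheres exist, and deduce the theorems.

\section{Reflecting pairs and the main results}\label{sec:main}

Let $\GG$ be a connected, embedded, real analytic hypersurface in $\Rbb^n$. Hyperplanes are counted among spheres, and $\GG$ is called \emph{spherical} if it lies in a sphere. For an open set $U$, let $\Hcal_0(U)$ be the space of harmonic functions in $U$ which vanish on $\GG\cap U$. Two distinct points $x,y\in U\setminus\GG$ form a \emph{reflecting pair of $U$} if there is a constant $K$ such that \eqref{law} holds for all $u\in\Hcal_0(U)$. We say that $\GG$ \emph{reflects at} $p\in\GG$ if every open neighborhood of $p$ has a reflecting pair. Small neighborhoods are needed here, since $\Hcal_0(U)$ may be trivial for a large $U$.

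Suppose that $x$ and $y$ are inversions of each other in a sphere $S$. Then $S=\{z: |z-y|^2=\lambda|z-x|^2\}$ for some $\lambda>0$, and the Kelvin law for $S$ reads
\beq\label{kelvin}
u(x)+\lambda^{(n-2)/2}u(y)=0 .
\eeq
So a spherical hypersurface reflects at each of its points. The Kelvin transform preserves harmonicity and zero sets, so reflecting pairs are carried to reflecting pairs by M\"obius transformations.

\begin{theorem}\label{thm1}
Let $n\ge 6$ be even. If $\GG$ reflects at one point, then $\GG$ is spherical.
\end{theorem}

To describe the four-dimensional case, write $x=(x',x_4)$. Let $a_0\in\Rbb$, and let $\kappa(t)\in\Rbb$ and $\beta(t)\in\Rbb^3$ be real analytic near $t=0$, with $\beta(0)=0$. Put
\beq\label{Gf}
G_t(x):=|x|^2-\beta(t)\cdot x'-t, \qquad f_t(x):=x_4-a_0|x|^2-\int_0^t \kappa(s)G_s(x)\,ds .
\eeq
Each set $S_t:=\{f_t=0\}$ is a sphere. For $x$ near $0$, the equation $G_t(x)=0$ has a unique small root $t=\tau(x)$, and $\tau(x)=|x|^2+O(|x|^3)$ is analytic. The equation
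\beq\label{normal}
x_4=a_0|x|^2+\int_0^{\tau(x)}\kappa(s)G_s(x)\,ds
\eeq
defines an analytic hypersurface through $0$. For small $t>0$ it touches $S_t$ along the two-dimensional sphere $S_t\cap\{G_t=0\}$, which shrinks to the origin as $t\to0$. It is spherical only if $\kappa\equiv0$. The hypersurfaces of revolution about the $x_4$-axis correspond to $\beta\equiv0$.

\begin{theorem}\label{thm2}
Let $n=4$. Then $\GG$ reflects at $p$ if and only if, after a rigid motion taking $p$ to $0$, it is given near $0$ by \eqref{normal} for some $a_0$, $\kappa$ and $\beta$.

If this is the case and $\GG$ is not spherical, then there are an analytic curve $\gamma(\mu)$, orthogonal to $\GG$ at $\gamma(0)=p$, and an analytic involution $\mu^*=-\mu+O(\mu^2)$ with the following properties.
\begin{itemize}
\item[(i)] For every neighborhood $U$ of $p$ and all sufficiently small $\mu\neq0$, the points $\gamma(\mu)$ and $\gamma(\mu^*)$ form a reflecting pair of $U$. They are inversions of each other in a sphere $S_t$ with $t<0$, and the law is \eqref{kelvin} for that sphere.
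\item[(ii)] There is a neighborhood $U_1$ of $p$ such that every reflecting pair of an open subset of $U_1$ is of the form $(\gamma(\mu),\gamma(\mu^*))$.
\end{itemize}
\end{theorem}

The curve $\gamma$ is given explicitly in \eqref{tmu} and \eqref{gamma}. We record two consequences.

\begin{cor}\label{cor1}
There is a hypersurface in $\Rbb^4$ which reflects at a point $p$, and no neighborhood of $p$ in which is a M\"obius image of a piece of a hypersurface of revolution.
\end{cor}

\begin{cor}\label{cor2}
Let $n\ge4$ be even, and suppose that $\GG$ does not reflect at $p$. Then $p$ has a neighborhood $U$ such that functions in $\Hcal_0(U)$ take arbitrarily prescribed values on every finite subset of $U\setminus\GG$. For $n\ge6$ this applies to every point of every non-spherical $\GG$.
\end{cor}

\section{Contact with a sphere}\label{sec:contact}

From now on $n=2k\ge4$ and $m=n-1$. We take $p=0$ and write $\GG$ near $0$ as $x_n=\varphi(x')$, with $\varphi(x')=O(|x'|^2)$. The dot denotes the bilinear product. For $\zeta\in\Cbb^m$ near $0$ and $x\in\Rbb^n$, put
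$$
X(\zeta):=(\zeta,\varphi(\zeta)), \qquad Q_x:=(X-x)\cdot(X-x), \qquad \rho:=Q_0=\zeta\cdot\zeta+O(|\zeta|^4).
$$
Let $d=d(x)$ be the signed distance from $x$ to $\GG$. The holomorphic Morse lemma with parameters gives coordinates $\zeta=\zeta(w,x)$ on a ball $|w|<\varepsilon$ such that
\beq\label{morse}
Q_x(\zeta(w,x))=w\cdot w+d(x)^2 .
\eeq
They depend analytically on $x$ in a ball $U_0$ centered at $0$, are real for real $w$, and satisfy $\zeta(0,0)=0$ and $\p_w\zeta(0,0)=I$. The point of $\GG$ nearest to $x$ is $X(\zeta(0,x))$. We write $J:=\det\p_w\zeta$. The ball $U_0$ will be shrunk finitely many times without further notice.

Write $\zeta=(\zeta_1,\zeta'')$, and fix the domain
$$
D:=\{|\zeta_1|<3\delta,\ |\zeta''|<\delta\}.
$$
We take $\delta$ so small that $\overline D$ lies in the above coordinate patch for all $x\in U_0$, and that on $\overline D$ we have $|\rho-\zeta_1^2|\le\frac32\delta^2$, $\p_1^2\rho\ne0$, and the Hessian $\rho''$ is invertible. Let $\Ocal(D)$ be the ring of holomorphic functions in $D$, and let $(q)$ denote the ideal generated by $q$.

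Suppose that $q$ is holomorphic near $\overline D$ and $|q-\rho|<\delta^2/2$ on $\overline D$. We may assume this for $q=Q_x$, $x\in U_0$. Then $|q|>2\delta^2$ where $|\zeta_1|\ge2\delta$. By Rouch\'e's theorem, $q(\cdot,\zeta'')$ has exactly two zeros for each $\zeta''$, counted with multiplicity. The maximum principle in $\zeta_1$ gives
\beq\label{division}
\sup_D|h|\le(2\delta^2)^{-j}\sup_D|q^jh|, \qquad h\in\Ocal(D).
\eeq
In particular, for $x,y\in U_0$ and $F\in\Ocal(D)$,
\beq\label{Fbound}
Q_y=FQ_x \quad\mbox{implies}\quad \sup_D|F-1|\le\min\{1/2,\ C|x-y|\}.
\eeq
Let $Z_x$ be the zero set of $Q_x$ in $D$.

\begin{lemma}\label{lem:Z}
\begin{itemize}
\item[(i)] If $x\in U_0\setminus\GG$, then $\nabla Q_x\neq0$ on $Z_x$, the complex manifold $Z_x$ is connected, and $\rho$ does not vanish identically on it.
\item[(ii)] Let $x_j\in U_0\setminus\GG$ and $x_j\to0$. If $E\in\Ocal(D)$ vanishes on every $Z_{x_j}$, then $E\equiv0$.
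\end{itemize}
\end{lemma}

\begin{proof}
(i) The first assertion follows from \eqref{morse}. The projection $\zeta\mapsto\zeta''$ from $Z_x$ to the ball $|\zeta''|<\delta$ is proper and open, so it maps each component of $Z_x$ onto that ball. It therefore suffices to find a fiber consisting of one point. In the plane $\zeta_3=\cdots=\zeta_m=0$, the system $Q_x=\p_1Q_x=0$ has an isolated solution at the origin when $x=0$. Hence it has a solution near the origin for all small $x$, and the fiber through this solution is one point.

On the $\zeta_1$-axis both zeros of $\rho$ are at the origin, while $Q_x(0)=|x|^2\neq0$. So $\rho\neq0$ at the points of $Z_x$ on that axis.

(ii) The functions $E/Q_{x_j}$ are holomorphic in $D$, and converge to $E/\rho$ locally uniformly where $|\zeta_1|>2\delta$. By Cauchy's formula in $\zeta_1$ they converge in all of $D$. Thus $E=\rho E_1$ with $E_1\in\Ocal(D)$. By (i), $E_1$ again vanishes on every $Z_{x_j}$. Repeating the argument, we see that $E$ is divisible by all powers of $\rho$, so it vanishes to infinite order at $0$.
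\end{proof}

We next solve the Cauchy problem on $\GG$ by a residue integral. Formulas of this kind are classical \cite{Gara, Leray}. For $g$ holomorphic near $0\in\Cbb^m$, let
$$
M(r,x):=\int_{S^{m-1}}g(\zeta(r\omega,x))\,J(r\omega,x)\,d\omega ,
$$
where $d\omega$ is the normalized surface measure. This is an even holomorphic function of $r$. Define
\beq\label{T}
\Tcal_xg:=c_k\,d(x)\oint_{|\sigma-i|=1/2}\Big(\frac{\sigma^2}{\sigma^2+1}\Big)^{k-1}M(d(x)\sigma,x)\,d\sigma ,
\eeq
where $1/c_k$ is the value of the contour integral with $M$ replaced by $1$. This value equals $\int_\Rbb[(\sigma^2/(\sigma^2+1))^{k-1}-1]\,d\sigma$, which is negative. Only the values of $g$ in a ball $|\zeta|\le C_0|x|$ enter \eqref{T}, and we may assume that this ball lies in $D$ for $x\in U_0$. For $x\notin\GG$, the substitution $r=d\sigma$ gives
\beq\label{Tres}
\Tcal_xg=2\pi i\,c_k\,\mathop{\rm Res}_{r=id}\ \frac{r^{m-1}M(r,x)}{(r^2+d^2)^{k-1}} .
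\eeq

\begin{lemma}\label{lem:cauchy}
\begin{itemize}
\item[(i)] If $g\in\Ocal(D)$, then $x\mapsto\Tcal_xg$ is harmonic in $U_0$ and vanishes on $\GG$.
\item[(ii)] For every neighborhood $U$ of $0$ there is $R>0$ such that each $u\in\Hcal_0(U)$ has the form $u(x)=\Tcal_xg$ for $|x|<R/C_0$, with $g$ holomorphic in $|\zeta|<R$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{T}, $\Tcal_xg$ is analytic in $x$, and
\beq\label{Tfirst}
\Tcal_xg=d\,g(\zeta(0,x))\,J(0,x)+O(d^3).
\eeq
For a small $\eta>0$, consider the single layer potential
$$
V(x):=\int_{\xi\in\Rbb^m,\ |\xi|<\eta}g(\xi)\,|X(\xi)-x|^{2-n}\,d\xi ,
$$
which is harmonic off $\GG$. The contribution of the region outside $\{\zeta(w,x): w\in\Rbb^m,\ |w|<\eta/2\}$ is a smooth function of $x$ near $0$. By \eqref{morse}, the rest is a positive multiple of
$$
\int_{-\eta/2}^{\eta/2}\frac{r^{m-1}M(r,x)}{(r^2+d^2)^{k-1}}\,dr .
$$
Replace the segment by the upper half circle. The new integral is smooth in $x$, and the difference is $2\pi i$ times the residue at $i|d|$. The integrand is even in $r$, so its residues at $\pm id$ are opposite. Hence $V-c\,{\rm sgn}(d)\,\Tcal_xg$ is smooth near $0$ for some constant $c\ne0$. It follows that ${\rm sgn}(d)\,\Delta_x\Tcal_xg$ extends smoothly across $\GG$. So the analytic function $\Delta_x\Tcal_xg$ vanishes to infinite order on $\GG$, and is identically zero. This proves (i), and the same proof applies to $g$ holomorphic in a smaller ball.

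Functions harmonic in $U$ extend holomorphically to a complex ball about $0$ which depends only on $U$. For $u\in\Hcal_0(U)$, the function $g(\xi):=\p_\nu u(X(\xi))/J(0,X(\xi))$, where $\nu=\nabla d$, is therefore holomorphic in a ball independent of $u$. By \eqref{Tfirst}, $u$ and $\Tcal_xg$ have the same Cauchy data on $\GG$. This gives (ii).
\end{proof}

\begin{lemma}\label{lem:ann}
Let $x,y\in U_0\setminus\GG$ be distinct.
\begin{itemize}
\item[(i)] A function $h\in\Ocal(D)$ satisfies $\Tcal_x(hg)=0$ for all $g\in\Ocal(D)$ if and only if $h\in(Q_x^{k-1})$.
\item[(ii)] If $Q_y=FQ_x$ with $F\in\Ocal(D)$, then $x$ and $y$ lie on opposite sides of $\GG$, and
\beq\label{compare}
\Tcal_yg=-\Tcal_x(F^{1-k}g), \qquad g\in\Ocal(D).
\eeq
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $h\in(Q_x^{k-1})$, the pole in \eqref{Tres} disappears. For the converse, put $H(w):=h(\zeta(w,x))$, and choose $g$ so that
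$$
g(\zeta(w,x))J(w,x)=P(w)(w\cdot w+d^2)^j ,
$$
where $P$ is a homogeneous polynomial and $0\le j\le k-2$. Then \eqref{Tres} shows that $\int H(r\omega)P(\omega)\,d\omega$ vanishes to order $k-1$ at $r=id$. Since $P$ is arbitrary, the functions $(w\cdot\p_w)^jH$, $0\le j\le k-2$, vanish on the sphere $id\,S^{m-1}$. This sphere is a totally real submanifold of maximal dimension in the quadric $w\cdot w=-d^2$, and $w\cdot\p_w$ is transversal to the quadric. So $h$ vanishes to order $k-1$ along an open part of $Z_x$. By Lemma \ref{lem:Z} (i) it does so along all of $Z_x$, and $h\in(Q_x^{k-1})$.

(ii) Put $e:=|x-y|$, $\theta:=(y-x)/e$ and $\xi:=\zeta(0,x)$, so that $x=X(\xi)+d\nu$ with $d=d(x)$. We have
$$
e^2+2e\,\theta\cdot(x-X)=Q_y-Q_x=(F-1)Q_x .
$$
Recall that $Q_x(\xi)=d^2$ and $\nabla Q_x(\xi)=0$. By \eqref{Fbound} and Cauchy's estimate, the right-hand side and its gradient are $O(ed^2)$ at $\xi$. The gradient gives $\theta=\pm\nu+O(d^2)$, and the value gives $e=-2d\,\theta\cdot\nu+O(d^2)$. Hence $y=X(\xi)-d\nu+O(d^2)$, and $y$ lies on the other side of $\GG$.

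Up to a constant depending only on $k$, $\Tcal_xg$ is the integral of the closed form $gQ_x^{1-k}\,d\zeta_1\wedge\cdots\wedge d\zeta_m$ over the cycle
$$
C_x:\quad(\sigma,\omega)\mapsto\zeta(d\sigma\omega,x), \qquad |\sigma-i|=1/2,\quad \omega\in S^{m-1}.
$$
Choose a ball $B=\{|w|<\varepsilon'\}$ whose image $B_x:=\zeta(B,x)$ lies in $D$ and contains $C_x$ and $C_y$, for all $x,y\in U_0$. The part of the quadric $w\cdot w=-d^2$ in $B$ retracts by deformation onto $id\,S^{m-1}$, and $C_x$ is the tube over this sphere. Since $B_x$ is contractible, Leray's exact sequence \cite{Leray} shows that the tube map $H_{m-1}(B_x\cap Z_x)\to H_m(B_x\setminus Z_x)$ is an isomorphism. So $C_x$ generates the latter group.

By \eqref{Fbound}, $F$ has no zeros and $Z_y=Z_x$. Thus $C_y$ is homologous to $NC_x$ for an integer $N$, and $\Tcal_yg=N\Tcal_x(F^{1-k}g)$. Exchanging $x$ and $y$, and noting that $\Tcal_x\neq0$ by (i), we get $N=\pm1$. Finally, take $g=1$. By \eqref{Tfirst} and \eqref{Fbound}, the real parts of $\Tcal_y1$ and $\Tcal_x(F^{1-k})$ have the signs of $d(y)$ and $d(x)$, respectively. So $N=-1$.
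\end{proof}

We call two distinct points $x,y\in U_0\setminus\GG$ a \emph{contact pair} if
\beq\label{contact}
Q_y-\lambda Q_x\in(Q_x^k)\quad\mbox{for some }\lambda>0 .
\eeq
This means that a sphere in which $x$ and $y$ are inversions of each other has contact of order $k-1$ with the complexification of $\GG$ along $Z_x$. The condition is symmetric in $x$ and $y$ by \eqref{Fbound}. For two points, the next proposition is a form of the criterion of Ebenfelt and Khavinson \cite{EK}. We prove it because we need divisibility in one domain $D$, independent of the points.

\begin{prop}\label{prop:criterion}
\begin{itemize}
\item[(i)] Let $U\subset U_0$ be open. If the evaluations at finitely many distinct points of $U\setminus\GG$ are linearly dependent on $\Hcal_0(U)$, then two of these points form a contact pair. In particular, every reflecting pair of $U$ is a contact pair.
\item[(ii)] Let $U$ be a neighborhood of $0$. If $x,y$ is a contact pair sufficiently close to $0$, then \eqref{kelvin} holds for all $u\in\Hcal_0(U)$.
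\end{itemize}
\end{prop}

\begin{proof}
(i) By Lemma \ref{lem:cauchy} (i) we have $\sum_iK_i\Tcal_{x_i}=0$ on $\Ocal(D)$, and we may assume that all $K_i\ne0$. Let $x=x_1$. If $Z_{x_i}=Z_x$, then $Q_{x_i}=F_iQ_x$ with $F_i\in\Ocal(D)$. By Lemma \ref{lem:ann} (ii), any two points with the same zero set are on opposite sides of $\GG$. So at most one point $y=x_2$ other than $x$ has $Z_y=Z_x$. Put $H:=K_1-K_2F^{1-k}$, with $F=F_2$, if there is such a point, and $H:=K_1$ otherwise.

Let $\Pi$ be the product of the $Q_{x_i}^{k-1}$ over the remaining points. Apply the relation to $\Pi g$. Lemma \ref{lem:ann} gives $\Tcal_x(\Pi Hg)=0$ for all $g$, and hence $\Pi H\in(Q_x^{k-1})$. The sets $Z_{x_i}$ are connected closed submanifolds of the same dimension, so $\Pi$ does not vanish identically on $Z_x$. Therefore $H\in(Q_x^{k-1})$.

It follows that $y$ exists and that $F^{k-1}-K_2/K_1\in(Q_x^{k-1})$. On the connected set $Z_x$ the function $F$ is then a constant $\lambda$. The quotient $(F^{k-1}-\lambda^{k-1})/(F-\lambda)$, a polynomial in $F$, has no zeros on $Z_x$. So $F-\lambda\in(Q_x^{k-1})$. The number $\lambda$ is real, since $Z_x$ and $F$ are invariant under conjugation, and it is positive by \eqref{Fbound}. This is \eqref{contact}.

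(ii) By \eqref{contact}, $Q_y=FQ_x$ with $F-\lambda\in(Q_x^{k-1})$. Lemma \ref{lem:ann} gives $\Tcal_xg+\lambda^{k-1}\Tcal_yg=0$ for all polynomials $g$. Let $R$ be as in Lemma \ref{lem:cauchy} (ii), and let $|x|,|y|<R/C_0$. By Taylor expansion, the identity extends to all $g$ holomorphic in $|\zeta|<R$. Hence it holds for all $u\in\Hcal_0(U)$.
\end{proof}

\section{Envelopes of spheres}\label{sec:env}

By Proposition \ref{prop:criterion}, $\GG$ reflects at $0$ if and only if there are contact pairs $x_j,y_j\to0$. We first normalize the spheres which come with such a sequence. Let
$$
\Pcal:={\rm span}_\Cbb\{1,\zeta_1,\ldots,\zeta_m,\rho\}.
$$
No nonzero element of $\Pcal$ vanishes to third order at $0$, so
\beq\label{indep}
\Pcal\cap(\rho^2)=\{0\}.
\eeq
The polynomial $|z-y_j|^2-\lambda_j|z-x_j|^2$ is a nonzero combination of $1,z_1,\ldots,z_n,|z|^2$. Scale its coefficient vector to have length one. If the coefficient of $z_n$ tended to zero along a subsequence, then \eqref{contact}, \eqref{division} and Montel's theorem would produce a nonzero element of $\Pcal\cap(\rho^k)$. So for large $j$ we may divide by that coefficient, and obtain
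\beq\label{Pj}
\varphi-P_j=Q_{x_j}^kh_j, \qquad P_j\in\Pcal,\quad h_j\in\Ocal(D),
\eeq
with $P_j$ and $h_j$ uniformly bounded in $D$.

\medskip
\noindent{\sl Proof of Theorem \ref{thm1}}.
Since $k\ge3$, the Hessian of $\varphi-P_j$ vanishes on $Z_{x_j}$. Thus $\varphi''=a_j\rho''$ there, where $a_j$ is the coefficient of $\rho$ in $P_j$. Let $a:=\p_1^2\varphi/\p_1^2\rho\in\Ocal(D)$. The matrix $\varphi''-a\rho''$ vanishes on $Z_{x_j}$ for all large $j$, so it vanishes identically by Lemma \ref{lem:Z} (ii).

We conclude as in the classical proof that a totally umbilic hypersurface is a sphere. The symmetry of the third derivatives of $\varphi$ gives
$$
(\p_ra)\,\nabla\p_l\rho=(\p_la)\,\nabla\p_r\rho \quad\mbox{for all } l,r .
$$
The columns of $\rho''$ are linearly independent, so $a$ is constant. Then $\varphi-a\rho$ is affine, and hence zero. So $\GG$ lies in the sphere $x_n=a|x|^2$ near $0$, and everywhere by analyticity. \qed

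\medskip
Now let $n=4$. For $(\beta,t)\in\Cbb^3\times\Cbb$ put $g_{\beta,t}:=\rho-\beta\cdot\zeta-t$, and let $Z(g)$ denote the zero set of $g$ in $D$.

\begin{lemma}\label{lem:affine}
There is a constant $C$ such that the following holds for $g=g_{\beta,t}$ and all small $(\beta,t)$.
\begin{itemize}
\item[(i)] No nonzero affine function vanishes identically on $Z(g)$.
\item[(ii)] If $b\cdot\zeta+c$ has no zero on $Z(g)$, then $|b|\le C|c|$.
\end{itemize}
\end{lemma}

\begin{proof}
In both parts, suppose that the assertion fails along a sequence $g_j\to\rho$.

(i) By Hurwitz's theorem each point of $Z(\rho)$ is a limit of points of $Z(g_j)$. After normalization, the affine functions converge along a subsequence to a nonzero affine function vanishing on $Z(\rho)$. But $Z(\rho)$ contains the curves $s\mapsto\zeta(sw,0)$ with $w\cdot w=0$, and their tangents at $0$ span $\Cbb^3$. This is a contradiction.

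(ii) We may assume that $|b_j|=1$, $b_j\to b$ and $c_j\to0$. Isotropic subspaces of $\Cbb^3$ have dimension at most one, so there is $e$ with $b\cdot e=0$ and $e\cdot e\ne0$. Choose $e_j\to e$ and $z_j\to0$ with $b_j\cdot e_j=0$ and $b_j\cdot z_j+c_j=0$. The functions $g_j(z_j+se_j)$ converge to $\rho(se)$, which has an isolated zero at $s=0$. So for large $j$ they have a zero near $s=0$. This gives a zero of $b_j\cdot\zeta+c_j$ on $Z(g_j)$, a contradiction.
\end{proof}

Let $\Acal$ be the set of all small $(\beta,t)$ such that $\varphi-P\in(g_{\beta,t}^2)$ for some $P\in\Pcal$. A function $f$ holomorphic near $\overline D$ belongs to $(g_{\beta,t}^2)$ if and only if
$$
\oint_{|\zeta_1|=3\delta}\zeta_1^l\,\frac{f}{g_{\beta,t}^2}\,d\zeta_1=0 \quad\mbox{for all } l\ge0 \mbox{ and } |\zeta''|<\delta .
$$
These linear functionals of $f$ depend holomorphically on $(\beta,t)$. By \eqref{indep}, five of them are independent on $\Pcal$ at $(\beta,t)=0$, and hence nearby. They determine $P=P_{\beta,t}$ uniquely, as a holomorphic function of $(\beta,t)$. The remaining conditions show that $\Acal$ is a complex analytic subset of a neighborhood of $0$.

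\begin{prop}\label{prop:curve}
Suppose that $\GG$ is not spherical and that $0$ is an accumulation point of $\Acal$. Then near $0$ the set $\Acal$ is the graph of a holomorphic function $\beta=\beta(t)$. With $g_t:=g_{\beta(t),t}$, we have
\beq\label{Pt}
P_{\beta(t),t}=a_0\rho+\int_0^t\kappa(s)g_s\,ds
\eeq
for a real number $a_0$ and a holomorphic function $\kappa$. Both $\beta$ and $\kappa$ are real for real $t$.
\end{prop}

\begin{proof}
By an \emph{arc} we mean a nonconstant holomorphic germ $s\mapsto(\beta(s),t(s))\in\Acal$ which vanishes at $s=0$. Along an arc we write $g_s$ and $P_s$. We use the curve selection lemma for complex analytic sets: if $\Acal'$ is analytic and $0$ is in the closure of $\Acal\setminus(\Acal'\cup\{0\})$, then some arc is not contained in $\Acal'$. In particular, arcs exist.

\emph{Step 1. Along every arc,}
\beq\label{dP}
\p_sP_s=\kappa(s)g_s \quad\mbox{with } \kappa\not\equiv0 .
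\eeq
Indeed, $\varphi-P_s=g_s^2h_s$, where $h_s$ is holomorphic in $s$ by Cauchy's formula. Differentiating in $s$, we see that $\p_sP_s$ vanishes on $Z(g_s)$. Let $\kappa(s)$ be the coefficient of $\rho$ in $\p_sP_s$. Then $\p_sP_s-\kappa g_s$ is affine, so it is zero by Lemma \ref{lem:affine} (i).

Suppose that $\kappa\equiv0$. Then $\varphi-P_0$ vanishes on every $Z(g_s)$. Choose a small $s$ for which the affine function $\p_sg_s$ is not identically zero. By Lemma \ref{lem:affine} (i), it is nonzero at some point of $Z(g_s)$. By the implicit function theorem, the sets $Z(g_s)$ then cover an open set as $s$ varies. So $\varphi=P_0$ and $\GG$ is spherical, contrary to the assumption.

\emph{Step 2. For $(\beta,t),(\tilde\beta,\tilde t)\in\Acal$,}
\beq\label{lip}
P_{\beta,t}\ne P_{\tilde\beta,\tilde t} \quad\mbox{implies}\quad |\beta-\tilde\beta|\le C|t-\tilde t| .
\eeq
Write $g,P$ and $\tilde g,\tilde P$ for the corresponding functions, and suppose that $g$ and $\tilde g$ have a common zero. At that point $\varphi-P$ and $\varphi-\tilde P$ vanish together with their gradients, and each has a Hessian of rank at most one. So $P-\tilde P$ vanishes there with its gradient, and its Hessian has rank at most two. This Hessian is a multiple of the invertible $3\times3$ matrix $\rho''$. Hence it is zero, and $P=\tilde P$. Thus, if $P\neq\tilde P$, the affine function $g-\tilde g$ has no zero on $Z(g)$, and Lemma \ref{lem:affine} (ii) gives \eqref{lip}.

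\emph{Step 3. Two arcs with the same function $t(s)$ coincide.} Otherwise $\beta(s)\ne\tilde\beta(s)$ for small $s\neq0$, and \eqref{lip} gives $P_s=\tilde P_s$. By \eqref{dP} we get $\kappa g_s=\tilde\kappa\tilde g_s$. Comparing the coefficients of $\rho$ gives $\kappa=\tilde\kappa\not\equiv0$. So $g_s=\tilde g_s$, a contradiction.

\emph{Step 4. Conclusion.} Take any arc. By \eqref{dP}, $P_s\ne P_0$ for small $s\neq0$, so $|\beta(s)|\le C|t(s)|$ by \eqref{lip}. Hence $t(s)$ is not constant, and after a change of parameter $t(s)=s^N$. Apply Step 3 to this arc and its composition with $s\mapsto e^{2\pi i/N}s$. It follows that $\beta$ is a holomorphic function of $t=s^N$.

So every arc parametrizes a graph over the $t$-axis. By Step 3 all arcs give the same graph, and by the curve selection lemma this graph is all of $\Acal$ near $0$. Since $\varphi-P_{0,0}\in(\rho^2)$ and $\varphi=O(|\zeta|^2)$, we have $P_{0,0}=a_0\rho$. Integrating \eqref{dP} gives \eqref{Pt}. Reality follows from the invariance of $\Acal$ under conjugation and the uniqueness of $P_{\beta,t}$.
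\end{proof}

\noindent{\sl Proof of Theorem \ref{thm2}}.
\emph{Necessity.} A spherical $\GG$ has the form \eqref{normal} with $\kappa\equiv0$. So let $\GG$ be non-spherical, and let $x_j,y_j\to0$ be contact pairs. Consider \eqref{Pj} for a large $j$ and drop the index. If $a$ is the coefficient of $\rho$ in $P$, then
\beq\label{pencil}
Q_x+2x_4(\varphi-P)=\rho-2x'\cdot\zeta+|x|^2-2x_4P=(1-2x_4a)\,g_{\beta,t}
\eeq
for some real $(\beta,t)$, which tends to $0$ as $j\to\infty$. The left-hand side is $Q_x(1+2x_4Q_xh)$, and the second factor has no zeros for large $j$. So $(g_{\beta,t})=(Q_x)$. It follows that $(\beta,t)\in\Acal$. Moreover $t\neq0$, because $Q_x(0)\ne0$.

Proposition \ref{prop:curve} now applies, and provides $a_0$, $\kappa$ and $\beta(t)$. Let $\xi$ be real and small, and let $t=\tau(X(\xi))$. Then $g_t(\xi)=0$, so $\varphi(\xi)=P_{\beta(t),t}(\xi)$. By \eqref{Pt}, this is \eqref{normal}.

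\emph{Sufficiency and (i).} Let $\GG$ be given by \eqref{normal}. Put $g_t:=G_t\circ X$, and regard $\tau$ as a holomorphic function of $\zeta$. For small $\delta$ and $t$, the function $g_t$ is $\tau-t$ times a holomorphic function of $(\zeta,t)$ without zeros. Hence
\beq\label{ft}
f_t\circ X=\int_t^{\tau}\kappa(s)g_s\,ds=g_t^2h_t ,
\eeq
with $h_t\in\Ocal(D)$ uniformly bounded.

Write $f_t(z)=z_4-a|z|^2-b\cdot z'-c$, where $a$, $b$, $c$ are analytic in $t$ and $b,c=O(t^2)$. We look for the points, that is, spheres of radius zero, in the pencil $G_t+\mu f_t$. Completing the square, we find that $G_t(z)+\mu f_t(z)=(1-\mu a)|z-\gamma|^2$ exactly when
\beq\label{tmu}
\mu^2+|\beta+\mu b|^2+4(1-\mu a)(t+\mu c)=0
\eeq
and
\beq\label{gamma}
\gamma=\frac{(\beta+\mu b,\,-\mu)}{2(1-\mu a)} .
\eeq
By the implicit function theorem, \eqref{tmu} has a unique small solution $t=t(\mu)=-\mu^2/4+O(\mu^3)$, and it is analytic. Then \eqref{gamma} defines an analytic curve $\gamma(\mu)=(0,0,0,-\mu/2)+O(\mu^2)$. Let $\mu^*=-\mu+O(\mu^2)$ be the other small solution of $t(\mu^*)=t(\mu)$.

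For small $\mu\neq0$ put $t=t(\mu)<0$, $x=\gamma(\mu)$, $y=\gamma(\mu^*)$ and $\lambda=(1-\mu a)/(1-\mu^*a)$. Then
$$
|z-y|^2-\lambda|z-x|^2=\frac{\mu^*-\mu}{1-\mu^*a}\,f_t(z),
$$
so $x$ and $y$ are inversions of each other in $S_t$. By \eqref{ft} we have $(1-\mu a)Q_x=g_t(1+\mu g_th_t)$, so $(Q_x)=(g_t)$ and $Q_y-\lambda Q_x\in(Q_x^2)$. Proposition \ref{prop:criterion} (ii) now shows that $\GG$ reflects at $0$, and proves (i).

\emph{Proof of (ii).} By Proposition \ref{prop:criterion} (i), it suffices to show that in any sequence of contact pairs tending to $0$, all but finitely many pairs are of the stated form. By \eqref{ft}, the graph of the given function $\beta(t)$ lies in $\Acal$. By Proposition \ref{prop:curve}, it is all of $\Acal$ near $0$. So for large $j$ the point $(\beta,t)$ in \eqref{pencil} lies on this graph, and $\varphi-P=f_t\circ X$ by the uniqueness of $P$.

Since $\GG$ is not spherical, a combination of $1,z_1,\ldots,z_4,|z|^2$ is determined by its composition with $X$. So \eqref{pencil} shows that $|z-x|^2$ lies in the span of $G_t$ and $f_t$. The same holds for $|z-y|^2$, because $|z-y|^2-\lambda|z-x|^2$ is a multiple of $f_t$. Thus $x$ and $y$ come from the two small solutions $\mu$ of \eqref{tmu} for this $t$. \qed

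\medskip
\noindent{\sl Proof of Corollary \ref{cor1}}.
Take $a_0=0$, $\kappa=1$ and $\beta(t)=(t^2,0,0)$. Then \eqref{normal} reads $x_4=\frac12|x|^4+O(|x|^5)$, so $\GG$ is not spherical. By \eqref{tmu} and \eqref{gamma},
$$
\gamma(\mu)=\Big(\frac{\mu^4}{32}+O(\mu^5),\ 0,\ 0,\ -\frac{\mu}{2}+O(\mu^2)\Big).
$$
This curve has zero curvature at $0$ and is not a line. So it is not a M\"obius image of a line segment.

Suppose that a M\"obius transformation maps a neighborhood of $0$ in $\GG$ into a hypersurface of revolution. Rotations about the axis which are close to the identity preserve reflecting pairs of small open sets. By Theorem \ref{thm2}, they map the image of $\gamma$ near $0$ into the image of $\gamma$. The orbit of a point off the axis is two-dimensional, so this image lies in the axis. This is a contradiction. \qed

\medskip
\noindent{\sl Proof of Corollary \ref{cor2}}.
By Proposition \ref{prop:criterion} (ii), some neighborhood $U\subset U_0$ of $p$ contains no contact pair. By part (i) of the same proposition, the evaluations at finitely many distinct points of $U\setminus\GG$ are linearly independent on $\Hcal_0(U)$. The last assertion follows from Theorem \ref{thm1}. \qed

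\medskip
We finally show that infinitely many pairs are needed for rigidity. Let $n\geq4$ be even, let $\delta_1,\ldots,\delta_N$ be small distinct positive numbers, and let $\GG$ be given near $0$ by
$$
x_n=|x|^2\prod_{j=1}^N|x-\delta_je_n|^n .
$$
For $x=\delta_je_n$ and $y=-\delta_je_n$ we have $Q_y-Q_x=4\delta_j\varphi\in(Q_x^k)$. The $\delta_j$ can be treated as further parameters in \eqref{morse}, so the neighborhoods in section \ref{sec:contact} do not depend on them. By Proposition \ref{prop:criterion} (ii), a given neighborhood of $0$ has these $N$ reflecting pairs once the $\delta_j$ are small enough. Yet $\GG$ is not spherical, since $\varphi/\rho$ is not constant.

\begin{thebibliography}{9}

\bibitem{EK} P. Ebenfelt and D. Khavinson, On point to point reflection of harmonic functions across real-analytic hypersurfaces in $\Rbb^n$, J. Anal. Math. 68 (1996), 145--182.

\bibitem{Gara} P. R. Garabedian, Partial differential equations with more than two independent variables in the complex domain, J. Math. Mech. 9 (1960), 241--271.

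\bibitem{Khav} D. Khavinson, On reflection of harmonic functions in surfaces of revolution, Complex Variables Theory Appl. 17 (1991), 7--14.

\bibitem{KS} D. Khavinson and H. S. Shapiro, Remarks on the reflection principle for harmonic functions, J. Anal. Math. 54 (1990), 60--76.

\bibitem{Leray} J. Leray, Le calcul diff\'erentiel et int\'egral sur une vari\'et\'e analytique complexe (Probl\`eme de Cauchy, III), Bull. Soc. Math. France 87 (1959), 81--180.

\end{thebibliography}

\end{document}
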